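# Sharp bounds on the size of bubbles, and Herman's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk and Gorbovickis proved that, near an irrational number $\alpha$ of bounded type, the $p/q$-bubble of a monotonic family of analytic circle diffeomorphisms has size $O(d^{\xi}q^{-2})$ for some $\xi>0$, where $d=|\alpha-p/q|$. We show that this bound holds for all such families if and only if $\alpha$ is a Herman number. In that case the decay is exponential in the denominators of the convergents, and we find the sharp constant. For bounded type, $d^\xi$ improves to $\exp(-cd^{-1/2})$. Near every irrational number the size is $o(q^{-2})$. We also estimate from both sides the largest possible bubble at each rational number.

## 1. Introduction

### 1.1. Setting

Write $T(z)=z+1$ and $S_h=\{|\operatorname{Im}z|<h\}$. A *lift* is an increasing real-analytic diffeomorphism $F$ of $\mathbb R$ commuting with $T$. Let $\rho(F)=\lim F^n(0)/n$ and $D_F=\int_0^1|F''/F'|$. A lift is *hyperbolic* if $\rho(F)$ is rational and no periodic orbit on $\mathbb R/\mathbb Z$ has multiplier $1$.

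For $\operatorname{Im}\omega>0$, gluing the sides of $\{0\le\operatorname{Im}z\le\operatorname{Im}\omega\}/\mathbb Z$ by $F+\omega$ gives Arnold's torus $\mathbb C/(\mathbb Z+\tau_F(\omega)\mathbb Z)$. The function $\tau_F$ is holomorphic [R] and extends continuously to $\mathbb R$ [BG]. The *complex rotation number* $\tau(F)=\tau_F(0)$ lies in the upper half-plane if $F$ is hyperbolic, and equals $\rho(F)$ otherwise.

A *family* is a collection of lifts $F_t$, with $t$ in a compact interval, such that $t\mapsto F_t-\mathrm{id}$ is a $C^1$ curve in the space of bounded holomorphic functions on some strip. It is *monotonic* if $\partial_tF_t>0$ on $\mathbb R$. It *passes through* $\alpha$ if $\rho(F_{t_0})=\alpha$ at an interior parameter $t_0$.

The *$p/q$-bubble* is the set $\{\tau(F_t):\rho(F_t)=p/q\}$. Its *size* is the diameter of the smallest closed disc tangent to $\mathbb R$ at $p/q$ that contains it. For $\rho(F)=p/q$ in lowest terms, put
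$$\sigma(F)=\frac{|q\tau(F)-p|^2}{\operatorname{Im}\tau(F)}$$
if $F$ is hyperbolic, and $\sigma(F)=0$ otherwise. Then
$$\operatorname{size}(p/q)=q^{-2}\sup\{\sigma(F_t):\rho(F_t)=p/q\}.$$

For real $\alpha$, set $\alpha_0=\{\alpha\}$ and $\alpha_{k+1}=\{1/\alpha_k\}$. For rational $\alpha$ this stops at some $\alpha_n=0$, and we call $n$ the *depth* of $\alpha$. The convergents $p_k/q_k$, with $q_0=1$, satisfy
$$\beta_k:=|q_k\alpha-p_k|=\alpha_0\cdots\alpha_k,\qquad \frac1{2q_{k+1}}<\beta_k\le \frac1{q_{k+1}}.$$

By Yoccoz's theorem [Y2], every lift with irrational rotation number $\alpha$ is analytically conjugate to a translation if and only if $\alpha$ belongs to the set $\mathcal H$ of *Herman numbers*. Its arithmetic definition is recalled in §7. It contains all Diophantine numbers and some Liouville numbers. It is strictly contained in the set of Brjuno numbers, defined by $\sum q_n^{-1}\log q_{n+1}<\infty$.

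### 1.2. Previous results

Buff and Goncharuk [BG] proved that $\operatorname{size}(p/q)\le Cq^{-2}$. This order is generically attained near rational points [G2, GG].

Goncharuk and Gorbovickis [GG] proved that, for a monotonic family passing through a number $\alpha$ of bounded type,
$$\operatorname{size}(p/q)\le c\,d^{\xi}q^{-2},\qquad d=|\alpha-p/q|,\tag{1}$$
for some $\xi>0$, with $\xi>1$ for the golden mean. Their refined statement is the bound $c\Lambda^nq^{-2}$, with $\Lambda<1$, for $p/q$ between $p_n/q_n$ and $p_{n+1}/q_{n+1}$. They describe the case of unbounded type, and of Liouville numbers in particular, as widely open. I know of no later improvement.

### 1.3. New results

Let $\varphi=(1+\sqrt5)/2$.

**Theorem A (all irrational numbers).** *For every family, monotonic or not, there is $m$ such that*
$$\operatorname{size}(p/q)\le q^{-2}\exp(-\varphi^{\,n-m})$$
*for all $p/q$ of depth $n\ge m$. In particular, $q^2\operatorname{size}(p/q)\to0$ as $p/q$ tends to any irrational number. The base $\varphi$ cannot be increased.*

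A rational number between $p_n/q_n$ and $p_{n+1}/q_{n+1}$ has depth at least $n-1$. So Theorem A replaces $\Lambda^n$ by a double exponential and removes the arithmetic hypothesis.

**Theorem B (sharp rate).** *Let a monotonic family pass through an irrational $\alpha$ at $t_0$. Suppose that $F_{t_0}(H(z))=H(z+\alpha)$ for some lift $H$, as is automatic when $\alpha\in\mathcal H$. Let $h>0$ be such that $H$ extends univalently to $S_h$ and, near $t_0$, $t\mapsto F_t$ is a $C^1$ curve of holomorphic functions on $H(S_h)$, in the locally uniform topology. (Every small $h$ qualifies.)*

1. *For every $\varepsilon>0$, all large $n$, and all $p/q$ in the closed interval between $p_n/q_n$ and $p_{n+1}/q_{n+1}$,*
$$\operatorname{size}(p/q)\le q^{-2}e^{-(2\pi h-\varepsilon)q_n}.$$
2. *For small $d=|\alpha-p/q|$ we have $\operatorname{size}(p/q)\le q^{-2}e^{-4hq_m}$, where $m$ is the least index with $|\alpha-p_m/q_m|<2d$. In particular, if $|\alpha-a/b|\ge\gamma b^{-\nu}$ for all rationals $a/b$, then*
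$$\operatorname{size}(p/q)\le q^{-2}\exp\big(-4h(\gamma/2d)^{1/\nu}\big).$$
3. *For every Brjuno number $\alpha$ and every $h>0$, some $C^\infty$ family satisfying these hypotheses has $q_n^{-1}\log\operatorname{size}(p_n/q_n)\to-2\pi h$.*

For bounded type, part 2 replaces $d^\xi$ in (1) by $\exp(-cd^{-1/2})$. By part 3, the exponent $1/2$ is optimal.

**Theorem C (the exact range of the power law).** *For an irrational $\alpha$, the following are equivalent.*

- *(a) $\alpha\in\mathcal H$.*
- *(b) Every monotonic family passing through $\alpha$ satisfies (1) for some $\xi>0$ and some $c$.*
- *(c) Every such family satisfies (1) for every $\xi>0$, with $c$ depending on $\xi$ and the family.*

*If $\alpha\notin\mathcal H$, there is a lift $F$ with $\rho(F)=\alpha$ such that the family $F+t$, $|t|\le1$, has $\operatorname{size}(p_n/q_n)\ge|\alpha-p_n/q_n|^{o(1)}$ along a subsequence.*

Let $\mathcal U(x)$ be the set of lifts that extend univalently to $S_{x/2\pi}$. For $0<a<1$ and $x\ge0$, put
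$$r_a(x)=\int_0^x\min(e^s,1/a)\,ds=\begin{cases}e^x-1,&x\le\log\frac1a,\\ \frac1a\left(x-\log\frac1a+1\right)-1,&x\ge\log\frac1a.\end{cases}$$
For $\alpha=p/q$ of depth $n$, put $R_{p/q}=r_{\alpha_{n-1}}\circ\dots\circ r_{\alpha_0}$.

**Theorem D (the largest bubble at each rational).** *There is a universal constant $C$ such that, for all $x\ge C$ and all $p/q$,*
$$e^{-R_{p/q}(x+C)}\le\sup\{\sigma(F):F\in\mathcal U(x),\ \rho(F)=p/q\}\le e^{-R_{p/q}(x-C)}.$$

The lower bounds concern suitably chosen families. None can hold for every family, since a family of rotations has only trivial bubbles.

The idea of studying bubbles by renormalization comes from [G2, GG]. In place of hyperbolicity of renormalization, we use Yoccoz's geometric method. Propositions 5–7 are versions of his constructions [Y1, Y2]. We prove them in full because we need rational rotation numbers and additional estimates. The argument in §6 has an analogue for perturbations of Siegel discs [Ch].

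## 2. Preliminaries

In §§2–4, $C$ and $c$ denote positive universal constants that may change from line to line.

### 2.1. Multipliers and invariance

For $\rho(F)=p/q$, let $\lambda(F)$ be the maximum of $|\log(F^q)'|$ over the periodic points.

We use the following description of the torus of modulus $\tau(F)$ for hyperbolic $F$, from [G1, BG]. Take the lower half-plane in the linearizing chart of each attracting periodic point in $\mathbb R$, and the upper half-plane in the chart of each repelling one. Glue neighbouring half-planes by the real transition maps, and divide by the group $\langle F,T\rangle$.

A cycle with multiplier $\mu$ gives an annulus of modulus $\pi/|\log\mu|$ in this torus. These annuli lie in the class $q\tau-p$, whose extremal length is $\sigma(F)$. It is shown in [BG] that $\sum\pi/|\log\mu|\le1/\sigma(F)$ and $|\log\mu|\le D_F$. In particular,
$$\sigma(F)\le\lambda(F)\le D_F.\tag{2}$$

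Call lifts $F$ and $G$ *equivalent*, written $F\sim G$, if the groups $\langle F,T\rangle$ and $\langle G,T\rangle$ are conjugate by a real-analytic diffeomorphism of $\mathbb R$ of either orientation. For example, $F$ is equivalent to $F+1$ and to $z\mapsto-F(-z)$. For rational rotation numbers,
$$F\sim G\quad\Longrightarrow\quad\lambda(F)=\lambda(G),\quad\sigma(F)=\sigma(G).\tag{3}$$
Indeed, the elements of $\langle F,T\rangle$ that have a fixed point form the cyclic group generated by $F^q-p$. The conjugacy sends this generator to the corresponding generator for $G$, or to its inverse. It therefore preserves hyperbolicity, the numbers $|\log\mu|$ and the linearizing charts. It identifies the two tori conformally or anticonformally, matching their annuli. This is the invariance under renormalization used in [GG].

All our lower bounds come from the next lemma.

**Lemma 1.** *If $\rho(F+t)=p/q$ for all $t$ in an interval $J$, then $\sup_{t\in J}\sigma(F+t)\ge q^2|J|/\pi$.*

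*Proof.* Assume $|J|>0$. Since $\tau_F(\omega+1)=\tau_F(\omega)+1$, the Schwarz lemma in the coordinate $e^{2\pi i\omega}$ gives $\operatorname{Im}\tau_F(\omega)\ge\operatorname{Im}\omega$. So the positive harmonic function
$$u=\operatorname{Im}\frac{-1}{\tau_F-p/q}=\frac{\operatorname{Im}\tau_F}{|\tau_F-p/q|^2}$$
satisfies $u(iy)\le1/y$.

The equation $(F+t)^q(s)=s+p$ defines a periodic analytic function $t(s)$. The non-hyperbolic parameters in $J$ are critical values of this function, so there are finitely many. At every other $t\in J$, the function $u$ has boundary value $q^2/\sigma(F+t)$. The Poisson representation gives
$$\frac1y\ge u(iy)\ge\frac{q^2}{\sup_J\sigma}\cdot\frac1\pi\int_J\frac{y\,dt}{t^2+y^2}.$$
Multiply by $y$ and let $y\to\infty$. ∎

### 2.2. Two elementary estimates

**Lemma 2.** *If $F\in\mathcal U(x)$ and $2\pi|\operatorname{Im}z|\le x-4\pi$, then*
$$|F''(z)/F'(z)|+|F'(z)-1|+|F(z)-z-\rho(F)|\le Ce^{2\pi|\operatorname{Im}z|-x}.$$

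*Proof.* By Koebe's theorem, $|F''/F'|\le4$ at distance at least $1$ from the boundary of the strip. This function is periodic with mean zero, so its Fourier series gives the first estimate. Integrate from a real point where $F'=1$, and then from a real point where $F(z)-z=\rho(F)$. ∎

Each $r_a$ is convex, with $r_a(0)=0$ and $r_a'\ge1$.

**Lemma 3.** *Let $\alpha\in\mathbb R$ and $K>0$. Put $R_k=r_{\alpha_{k-1}}\circ\dots\circ r_{\alpha_0}$, with $k$ at most the depth if $\alpha$ is rational.*

- *(a) $R_k'\ge\varphi^{k-1}$ on $[1,\infty)$. In particular $R_k(2)\ge\varphi^{k-1}$.*
- *(b) If $x_0\ge5K+1$ and $x_{k+1}=r_{\alpha_k}(x_k-K)$, then $x_k\ge R_k(x_0-5K)+K$.*
- *(c) If $x_0\ge1$ and $x_{k+1}=r_{\alpha_k}(x_k+K)$, then $x_k\le R_k(x_0+5K)-K$.*

*Proof.* On $[1,\infty)$ we have $r_{\alpha_k}'\ge\mu_k:=\min(e,1/\alpha_k)$. If $\mu_k<\varphi$, then $\alpha_k\alpha_{k+1}=1-\alpha_k<\varphi^{-2}$, so $\mu_k\mu_{k+1}\ge\varphi^2$. Hence $\Lambda_k:=\mu_0\cdots\mu_{k-1}\ge\varphi^{k-1}$, which proves (a). Also $\sum_{k\ge0}\Lambda_k^{-1}\le1+\varphi^2<4$.

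Let $\delta_k=x_k-R_k(x_0-5K)$ in case (b), and $\delta_k=R_k(x_0+5K)-x_k$ in case (c). Then $\delta_0=5K$, and $\delta_{k+1}\ge\mu_k(\delta_k-K)$ as long as $\delta_k\ge K$. By induction,
$$\delta_k/\Lambda_k\ge5K-K\sum_{j<k}\Lambda_j^{-1}\ge K.\qquad∎$$

### 2.3. Straightening a near-translation

We use three classical facts [Ah].

- **Length–area.** A quasiconformal image of a flat cylinder of circumference $1$ and height $m$ has modulus at least $m^2/\iint\mathrm{Dil}\ge m-\iint(\mathrm{Dil}-1)$. Here $\mathrm{Dil}\ge1$ is the pointwise dilatation.
- **Grötzsch.** If $Z\subset\mathbb D$ is a continuum containing $0$ and $\mathbb D\setminus Z$ is an annulus of modulus $m$, then $Z\subset\{|w|\le4e^{-2\pi m}\}$.
- **Mori.** A $2$-quasiconformal homeomorphism $Q$ of $\mathbb D$ fixing $0$ satisfies $|Q(w)-Q(w')|\ge(|w-w'|/16)^2$ on $\overline{\mathbb D}$.

Let $\theta>0$. Let $v:\mathbb C\to\mathbb C$ commute with complex conjugation, satisfy $|v|\le\theta/10$, and have Lipschitz constant at most $1/10$. Then $A=\mathrm{id}+\theta+v$ is a homeomorphism that increases real parts by at least $0.9\theta$. Each orbit meets
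$$V=\{\operatorname{Re}z\ge0\}\setminus A(\{\operatorname{Re}z\ge0\})$$
exactly once.

On $\Sigma=\{s+iy:0\le s<\theta\}$, define
$$E(s+iy)=s+iy+(s/\theta)v(iy).$$
Almost everywhere, $\|DE-I\|\le\eta_0(y):=|v(iy)|/\theta+|\partial_yv(iy)|\le1/5$. So $E$ is a bi-Lipschitz map of $\Sigma$ onto $V$. Extend it to a homeomorphism of $\mathbb C$ by $E(\zeta+\theta)=A(E(\zeta))$.

Let $\Phi$ be the quasiconformal homeomorphism of $\mathbb C$ with $\Phi(0)=0$ and $\Phi(\theta)=1$ whose Beltrami coefficient is $\theta$-periodic and agrees with that of $E$ on $\Sigma$. It commutes with conjugation and satisfies $\Phi(\zeta+\theta)=\Phi(\zeta)+1$. Its dilatation is at most $1+3\eta_0(y)<2$. Put $\Psi=\Phi\circ E^{-1}$, so that $\Psi A=T\Psi$.

The open set $\Omega$ on which $\Psi$ is holomorphic has the following properties.

**(S)** *$\Omega$ contains the interior of $V$. If $A$ is holomorphic near $z$, then $z\in\Omega$ if and only if $A(z)\in\Omega$. If in addition $z\in i\mathbb R$, then $z\in\Omega$.*

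The first two statements hold by construction. For the last, the points near $z$ to the left of $i\mathbb R$ are mapped by $A$ into the interior of $V$, so Morera's theorem applies. In particular, if $A$ is holomorphic near $\mathbb R$, then $\Psi|_{\mathbb R}$ is an analytic diffeomorphism.

## 3. Renormalization

**Lemma 4.** *Let $0<\theta\le1$ and $0<Y_1\le Y$. Let $F=\mathrm{id}+\theta+v$ be a lift, holomorphic near $\overline{S_Y}$, such that*
$$|v(z)|/\theta+|v'(z)|\le\eta(|\operatorname{Im}z|)\le1/10\quad\text{on }\overline{S_Y}.$$
*Suppose that $F^j(S_{Y_1})\subset S_Y$ for $0\le j\le4/\theta$, and that*
$$x':=\frac{2\pi}\theta\int_0^{Y_1}(1-3\eta(y))\,dy-10>0.$$
*Then $F\sim G$ for some $G\in\mathcal U(x')$ with $\rho(G)=1/\rho(F)$.*

*Proof.* Extend $v$ to $\mathbb C$ by composing it with the nearest-point projection onto $\overline{S_Y}$, and apply §2.3. Since $A$ commutes with $T$, so does the homeomorphism $B=\Psi T^{-1}\Psi^{-1}$.

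Let $z\in V\cap S_{Y_1}$. Then $-1\le\operatorname{Re}(z-1)\le\theta/10$. So the forward orbit of $z-1$ reaches $V$ in at most $4/\theta$ steps, without leaving $S_Y$. By (S), both $z$ and $z-1$ lie in $\Omega$. Hence $B$ is holomorphic on $\Phi(\Sigma\cap S_{Y_1-\theta})$, and by periodicity on $\Phi(S_{Y_1-\theta})$.

By length–area, the upper half of $\Phi(S_{Y_1-\theta})/\mathbb Z$ has modulus at least $\theta^{-1}\int_0^{Y_1}(1-3\eta)-1$. Since $2\pi+\log4<10$, Grötzsch's inequality gives $\Phi(S_{Y_1-\theta})\supset S_{x'/2\pi}$.

Finally, $\Psi(s)/s\to1/\rho(F)$ as $s\to\pm\infty$, so $\rho(B)=-1/\rho(F)$. Take $G(z)=-B(-z)$. ∎

**Proposition 5.** *There is a universal $K$ with the following property. If $x>K$, $F\in\mathcal U(x)$ and $\rho(F)=a\in(0,1)$, then $F$ is equivalent to a lift in $\mathcal U(r_a(x-K))$ with rotation number $\{1/a\}$.*

*Proof.* It suffices to obtain rotation number $1/a$ and then subtract an integer. Put $\ell=\log(1/a)$ and $Y=(x-\ell-C_0)/2\pi$. By Lemma 2, for a suitable universal $C_0$, the function $v=F-\mathrm{id}-a$ satisfies
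$$|v|/a+|v'|\le\tfrac1{10}e^{2\pi(|\operatorname{Im}z|-Y)}\qquad\text{for }|\operatorname{Im}z|\le Y.$$

*Case 1: $x\ge\ell+C_0+20$.* Each iterate changes the imaginary part by at most $a/10$. So Lemma 4 applies with $\theta=a$ and $Y_1=Y-1$. It gives
$$x'\ge(x-\ell-C_0-17)/a\ge r_a(x-C_0-20).$$

*Case 2: $x<\ell+C_0+20$.* Now $a\le Ce^{-x}$. The function $u=F-\mathrm{id}$ is positive on $\mathbb R$, and by Lemma 2 it satisfies $|u|,|u'|\le\epsilon:=Ce^{-x}$ on $S_3$. Taking $K$ large, we may assume $\epsilon<10^{-3}$.

Let $X$ solve $X'=u(X)$ with $X(0)=0$. It is a diffeomorphism of $\mathbb R$, and $X(t+L)=X(t)+1$, where $L=\int_0^1ds/u(s)\ge1/\epsilon$. It extends holomorphically to $S_{1/\epsilon}$ with values in $S_1$. There $|X''|\le\epsilon|X'|$, so
$$|\operatorname{Im}X(t+iy)|\le3|y|X'(t).$$

On $\mathbb R$ we have $\hat F:=X^{-1}FX=\mathrm{id}+w\circ X$, where
$$w(z)=\int_z^{z+u(z)}\frac{d\zeta}{u(\zeta)}=\int_0^1\Big(1+\int_0^su'(z+s'u(z))\,ds'\Big)^{-1}ds.$$
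The last expression is holomorphic on $S_2$, real on $\mathbb R$, and within $2\epsilon$ of $1$. Thus $|w'|\le2\epsilon$ on $S_1$. It follows that $\hat F$ extends to $S_{1/\epsilon}$, where
$$|\hat F-\mathrm{id}-1|\le2\epsilon,\qquad|\hat F'-1|\le2\epsilon^2,\qquad|\operatorname{Im}\hat F(t+iy)-y|\le6\epsilon X'(t)|y|.$$

Consider an orbit $t_j+iy_j$ of at most $4L$ steps, for as long as it stays in $S_{1/\epsilon}$. Since $|t_{j+1}-t_j-1|\le2\epsilon$, we have $X'(t_j)\le2(X(t_{j+1})-X(t_j))$. The real part advances by at most $5L$, so $\sum X'(t_j)\le10$. Hence $|y_j|\le e^{60\epsilon}|y_0|\le2|y_0|$.

Lemma 4 therefore applies to the lift $z\mapsto\hat F(Lz)/L$, which is conjugate to $F$. We take $\theta=1/L$, $\eta=1/10$, and half-widths $1/(2\epsilon L)$ and $1/(4\epsilon L)$. For large $K$ we get
$$x'=0.35\pi/\epsilon-10\ge1/\epsilon\ge e^{x-K}\ge r_a(x-K).\qquad∎$$

## 4. Inverse renormalization and Theorem D

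**Proposition 6.** *There are universal $K,c>0$ with the following property. Let $x\ge1$ and $a\in(0,1)$, and let $G\in\mathcal U(r_a(x+K))$ have $\rho(G)=1/a$. Then there are a lift $F\in\mathcal U(x)$ with $\rho(F)=a$ and an increasing analytic diffeomorphism $g$ of $\mathbb R$ such that*
$$g(0)=0,\qquad gG=Tg,\qquad gT=Fg,$$
$$g'\ge ca^4\ \text{ on }[0,G(0)+1],\qquad F(0)\ge ce^{-2x}.\tag{4}$$

*Proof.* In Steps 1 and 2, constants do not depend on $K$.

*Step 1: gluing.* Put $\theta=1/a$ and $Y=(r_a(x+K)-C_0)/2\pi$. Let $\chi(y)$ equal $1$ for $|y|\le Y$, equal $0$ for $|y|\ge Y+1$, and be affine in between. Put
$$v(z)=\chi(\operatorname{Im}z)\,(G(z)-z-\theta).$$
By Lemma 2 we can fix a universal $C_0$ so that, almost everywhere on the support of $v$,
$$|v|+\|Dv\|\le10^{-3}e^{2\pi(|\operatorname{Im}z|-Y-1)}.$$
For large $K$ we have $Y\ge10$.

Apply §2.3. The map $A$ commutes with $T$, equals $G$ on $S_Y$, and is holomorphic outside the bands $Y\le|\operatorname{Im}z|\le Y+1$. Moreover,
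$$\int_{\mathbb R}\eta_0\le1,\qquad|E(\zeta)-\zeta|\le10^{-2}\ \text{ for }|\operatorname{Re}\zeta|\le5\theta.\tag{5}$$

Let $\Delta^\pm$ be the closed discs of radius $4$ about $\pm iY$. The homeomorphism $B=\Psi T\Psi^{-1}$ commutes with $T$. We claim that it is holomorphic outside $\Phi((\Delta^+\cup\Delta^-)+\theta\mathbb Z)$.

Take $\zeta=s+iy\in\Sigma$ outside these discs and their translates, and put $z=E(\zeta)$. Either $2<s<\theta-2$ or $\big||y|-Y\big|\ge3$. In the first case, $z$ and $z+1$ lie in the interior of $V$. In the second, both are reached from $V$ by at most two iterations of $A$ that avoid the bands. In either case $z,z+1\in\Omega$ by (S), which proves the claim.

*Step 2: moving the exceptional discs to $0$ and $\infty$.* Put
$$b=e^{-2\pi aY},\qquad N(\zeta)=\frac{e^{2\pi ia\zeta}-b}{1-be^{2\pi ia\zeta}}.$$
The map $N$ identifies $\mathbb C/\theta\mathbb Z$, completed by its two ends, with the sphere. It sends the upper half to $\mathbb D$, with $N(iY)=0$ and $N(0)=1$. Similarly, let $N_1$ be $z\mapsto e^{2\pi iz}$ followed by the automorphism of $\mathbb D$ for which $N_1(\Phi(iY))=0$ and $N_1(0)=1$.

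The maps $Q=N_1\Phi N^{-1}$ and $f=N_1BN_1^{-1}$ are homeomorphisms of the sphere, symmetric in the unit circle. The map $Q$ is $2$-quasiconformal and fixes $0$. The map $f$ is holomorphic outside $Q(N(\Delta^+\cup\Delta^-))$, because the two ends are removable points.

On $\Delta^+$ we have
$$|N|\le\delta:=\frac{Cab}{1-b}=\frac{Ca}{e^{2\pi aY}-1}.$$
Comparing derivatives shows that $r_a(y)\ge a^{-1}\log(1+a(e^y-1))$. Since $2\pi Y\ge r_a(x+K-C_0)$, it follows that $\delta\le Ce^{-x-K}$.

Next,
$$\frac{N'}N(\zeta)=\pi a\big[\cot\pi a(\zeta-iY)-\cot\pi a(\zeta+iY)\big].$$
We have $|\cot w|\le C(1+1/|w|)$ for $|\operatorname{Re}w|\le\pi/2$. So $|N'/N|\le C/(1+|s|)$ whenever $\zeta=s+iy\notin\Delta^+$, $|s|\le\theta/2$ and $y>0$. In the flat metric $|dw|/(2\pi|w|)$ on $\{\delta<|w|<1\}$, this and (5) give
$$\iint(\mathrm{Dil}_Q-1)\le C\int\frac{ds}{(1+|s|)^2}\int\eta_0(y)\,dy\le C.$$
By length–area and Grötzsch's inequality, $Q(\{|w|\le\delta\})\subset\{|w|\le C\delta\}$. Fix $K$ so large that $C\delta\le e^{-x}$.

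By (5), $E^{-1}(iY-1)\in\Delta^+$, and therefore $f^{-1}(0)\in Q(N(\Delta^+))$. By symmetry, $f$ is univalent on $\{e^{-x}<|w|<e^x\}$ and omits $0$ and $\infty$ there.

Define $g$ on $\mathbb R$ by $g(0)=0$ and
$$e^{2\pi ig}=N_1\circ\Psi=Q\circ N\circ E^{-1}.$$
Then $gG=Tg$. The map $F=gTg^{-1}$ is a lift of $f$, so $F\in\mathcal U(x)$. Since $g(s)/s\to a$, we have $\rho(F)=a$.

*Step 3: the estimates (4).* On $\mathbb R$,
$$|N'(s)|=\frac{2\pi a(1-b^2)}{|1-be^{2\pi ias}|^2},\qquad ca\le1-b\le2\pi aY.$$
So $|N'|\ge ca^2$ on $\mathbb R$. On $[0,1]$ the denominator is at most $C(1-b)^2$, so $|N'|\ge c/Y$ there.

By Mori's theorem, $Q$ maps each arc of the unit circle of length $l$ to an arc of length at least $cl^2$. Using (5) and $Y\le e^{x+K}$, we obtain
$$F(0)=g(1)\ge cY^{-2}\ge ce^{-2x},$$
$$g(s+\tfrac18)-g(s)\ge ca^4\qquad(0\le s\le G(0)+1).$$

For such $s$, consider the disc of radius $1/4$ about $s$. The orbit of each of its points meets $V$ within three steps, inside $S_1$. So the disc lies in $\Omega$ and avoids the orbits of $\pm iY$. It contains no two points of one orbit. Hence $g$ extends univalently to it, and Koebe's theorem gives $g'(s)\ge ca^4$. ∎

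From now on, fix $K\ge4\pi$ for which Propositions 5 and 6 hold. By Lemma 2, we may also assume that each $G\in\mathcal U(x)$ with $x\ge K$ satisfies
$$D_G\le e^{K-x},\qquad|G'-1|\le1/2\ \text{ on }S_1.\tag{6}$$

**Proof of Theorem D.** Let $\alpha=p/q$ have depth $n$, and let $x\ge5K+1$.

For the upper bound, take $F\in\mathcal U(x)$ with $\rho(F)=p/q$, subtract an integer, and apply Proposition 5 $n$ times. By Lemma 3(b), $F$ is equivalent to a lift in $\mathcal U(R_{p/q}(x-5K)+K)$. Then (2), (3) and (6) give
$$\sigma(F)\le e^{-R_{p/q}(x-5K)}.\tag{7}$$

For the lower bound, put $x_0=x$, $x_{k+1}=r_{\alpha_k}(x_k+K)$ and $\epsilon=e^{-x_n}/2\pi$. The lifts $z+t+\epsilon\sin2\pi z$ belong to $\mathcal U(x_n)$, because their derivatives have positive real part on the strip. They have rotation number $0$ for $|t|\le\epsilon$. By Lemma 1, one of them, call it $F_n$, has $\sigma(F_n)\ge\epsilon/2$.

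For $k=n-1,\dots,0$, apply Proposition 6 to $F_{k+1}+\lfloor1/\alpha_k\rfloor$. This produces $F_k\in\mathcal U(x_k)$ with $\rho(F_k)=\alpha_k$ and $F_k\sim F_{k+1}$. By (3) and Lemma 3(c),
$$\sigma(F_0)\ge e^{-x_n}/4\pi\ge e^{-R_{p/q}(x+5K)}.$$
Adding an integer to $F_0$ gives rotation number $p/q$. ∎

## 5. Proof of Theorem A

**Proposition 7.** *Given a family and $x>0$, there is $k$ with the following property. Each member $F$ whose rotation number $\alpha$ is rational of depth at least $k+4$ is equivalent to a lift in $\mathcal U(x)$ with rotation number $\alpha_{k+1}$.*

*Proof.* Here constants depend only on the family, and limits as $k\to\infty$ are uniform in $F$. By compactness, there is a strip on which all members are holomorphic and locally injective, with uniformly bounded Schwarzian derivative $\mathcal SF$.

*Step 1: real bounds, following [Y1].* Put $P_k=F^{q_k}-p_k$. Let $J(s)$ be the interval with endpoints $s$ and $P_k(s)$. Let $\delta(s)$ be its length, and $M_k=\max\delta$.

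In this step we only need depth at least $k+3$. The denominator $q$ of $\alpha$ is then at least $2q_{k+1}+q_k$. The points $F^j(s)+i$, for $0\le j<q$ and $i\in\mathbb Z$, are ordered like the points $j\alpha+i$. So, as for a rotation, the intervals $F^j(J(s))$ with $0\le j<q_{k+1}$ have disjoint interiors modulo $1$, and those with $0\le j<2q_{k+1}$ cover the circle.

Consequently, for $j\le4q_{k+1}$, the oscillation of $\log(F^j)'$ on $J(s)$ is at most $4D_F$, and
$$(F^j)'(s)\asymp\frac{\delta(F^j(s))}{\delta(s)},\qquad\sum_{j<4q_{k+1}}\delta(F^j(s))\le4.\tag{8}$$

Let $s_*$ minimize $\delta$, so that $P_k'(s_*)=1$. Every $s$ equals $F^i(s')$ modulo $1$ for some $s'\in J(s_*)$ and $i<2q_{k+1}$. Since $P_k$ and $F^i$ commute,
$$P_k'(s)=\frac{P_k'(s')}{P_k'(s_*)}\cdot\frac{(F^i)'(P_k(s'))}{(F^i)'(s')}.\tag{9}$$
Thus $P_k'\asymp1$, and so $\delta\asymp\delta(s)$ on $J(s)$.

Since $2\beta_k<\beta_{k-2}$, the point $P_k^2(s)$ lies between $s$ and $P_{k-2}(s)$. Therefore $M_{k-2}\ge(1+c)M_k$, and $M_k\to0$.

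The chain rule for the Schwarzian and (8) give $|\mathcal SF^j(s)|\le CM_k/\delta(s)^2$ for $j\le4q_{k+1}$. Put $\mathcal N_j=(F^j)''/(F^j)'$. At a maximum of $|\mathcal N_j|$ we have $\mathcal N_j^2=2|\mathcal SF^j|$. Hence $|\mathcal N_j|\le C\sqrt{M_k}/\delta(s_*)$ everywhere.

Now use (8) and the identity $\mathcal N_{i+j}(s')=\mathcal N_j(s)(F^i)'(s')+\mathcal N_i(s')$. This gives the first of the following bounds, and the second then follows from (9):
$$|\mathcal N_j(s)|\le\frac{C\sqrt{M_k}}{\delta(s)}\quad(j\le2q_{k+1}),\qquad|\log P_k'|\le C\sqrt{M_k}.\tag{10}$$

*Step 2: complex bounds.* Put $L=100(x+1)$, and let $U$ be the disc of radius $L\delta(0)$ about $0$. We claim that for large $k$ and all $j\le q_{k+1}$, the iterate $F^j$ is holomorphic on $U$, with
$$(F^j)'/(F^j)'(0)=1+O(L\sqrt{M_k}).$$

Suppose that the earlier iterates are holomorphic on $U$ and that their ratios have modulus at most $2$. By (8), their images of $U$ lie within $CLM_k$ of $\mathbb R$. So $F^j$ is holomorphic and locally injective on $U$, and $|\mathcal SF^j|\le CM_k/\delta(0)^2$ there. On $|\zeta|<L$, the function
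$$w(\zeta)=\big((F^j)'(\delta(0)\zeta)/(F^j)'(0)\big)^{-1/2}$$
satisfies $w(0)=1$, $|w'(0)|\le C\sqrt{M_k}$ and $|w''|\le CM_k|w|$. Hence $w=1+O(L\sqrt{M_k})$, with a constant independent of $j$. This closes the induction.

*Step 3: straightening.* Put $\kappa=P_k(0)$ and
$$A(\zeta)=P_k(\kappa\zeta)/\kappa,\qquad B(\zeta)=P_{k+1}(\kappa\zeta)/\kappa.$$
Then $A(0)=1$ and $A^{-1}(0)<B(0)<0$. By Step 2, and by (10) for $k$ and $k+1$, both $A'$ and $B'$ tend to $1$ uniformly on $|\zeta|<L$. In particular $|B(0)|\le2$ for large $k$.

Extend $A-\mathrm{id}-1$ from $\{|\zeta|\le L/2\}$ by nearest-point projection, and apply §2.3 with $\theta=1$. As $k\to\infty$, the maps $E$, $\Phi$ and $\Psi$ tend to the identity locally uniformly. By (S), $\Psi$ is holomorphic on $|\zeta|<L/3$.

The original map $A$ has no real fixed point. So $\Psi|_{(-L/3,L/3)}$ extends to an analytic diffeomorphism $\psi$ of $\mathbb R$ with $\psi A=T\psi$. Since $P_k$ and $P_{k+1}$ generate $\langle F,T\rangle$, the lift $G=\psi B\psi^{-1}$ is equivalent to $F$. Its rotation number is $-\beta_{k+1}/\beta_k=-\alpha_{k+1}$.

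The lift $G$ is holomorphic on $|\zeta|<L/4$, and $G'\to1$ there. By periodicity, $|G'-1|<1$ on $S_x$ for large $k$, so $G\in\mathcal U(x)$. Finally, replace $G$ by $-G(-z)$. ∎

Take $x=5K+2$. If $\rho(F_t)$ has depth $n\ge k+4$, then Proposition 7, (3), (7) and Lemma 3(a) give
$$\sigma(F_t)\le e^{-R_{\alpha_{k+1}}(2)}\le\exp(-\varphi^{\,n-k-2}).$$
This proves the bound in Theorem A, with $m=k+4$. The depth of $p/q$ tends to infinity when $p/q$ tends to an irrational number.

The optimality of $\varphi$ follows from Theorem B(3) for the golden mean, where $p_n/q_n$ has depth $n-1$ and $q_n\asymp\varphi^n$. ∎

## 6. Proof of Theorem B

**Averaging.** Take $t_0=0$, and fix $h'\in(0,h)$ and a small $\epsilon>0$. Uniformly on a strip slightly wider than $S_{h'}$,
$$H^{-1}F_tH(z)=z+\alpha+tW(z)+o(t),$$
where $W$ is periodic and is positive on $\mathbb R$. Rescale $t$ so that $W$ has mean $1$.

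Choose a real trigonometric polynomial $W_0$ of mean zero with $|W-1-W_0|<\epsilon/4$ on $S_{h'}$. Since $\alpha$ is irrational, there is a real trigonometric polynomial $U$ with $U(z+\alpha)-U(z)=W_0(z)$. Conjugate further by $\mathrm{id}+tU$. For small $t$, we obtain a lift $F$, conjugate to $F_t$, with
$$|F-\mathrm{id}-\alpha-t|\le\epsilon|t|/3\quad\text{on }S_{h'}.$$

In particular, $|\rho(F)-\alpha-t|\le\epsilon|t|/3$. So $d=|\rho(F)-\alpha|$ is at least $2|t|/3$, and
$$|F-\mathrm{id}-\rho(F)|\le\epsilon d\quad\text{on }S_{h'}.\tag{11}$$
Since $\rho(F_t)$ is monotone in $t$, this covers all parameters for which $d$ is small.

**Claim.** *For each $\varepsilon>0$ there is $\theta_0>0$ such that, whenever integers $a$ and $b\ge1$ satisfy*
$$b\,|\alpha-p/q|\le\theta:=|bp/q-a|\le\theta_0,$$
*we have $q^2\operatorname{size}(p/q)\le e^{-(2\pi h-\varepsilon)/\theta}$.*

Take $\theta_0\le\epsilon$ small. Let $F$ satisfy (11) with $\rho(F)=p/q$, and put $P=F^b-a$. After conjugating by $z\mapsto-z$ if necessary, $\rho(P)=\theta$. Summing (11) along orbits and applying Cauchy's estimate, we get
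$$|P-\mathrm{id}-\theta|\le\epsilon\theta\ \text{ on }S_{h'-\epsilon},\qquad|P'-1|\le\theta\le\epsilon\ \text{ on }\overline{S_{h'-2\epsilon}}.$$

Apply Lemma 4 to $P$, with $Y=h'-2\epsilon$, $Y_1=h'-6\epsilon$ and $\eta=2\epsilon$. It gives $P\sim G\in\mathcal U(x')$, where
$$x'=2\pi(h'-6\epsilon)(1-6\epsilon)/\theta-10.$$
Also $\lambda(P)=\frac b{\gcd(b,q)}\lambda(F)\ge\lambda(F)$. By (2), (3) and (6),
$$\sigma(F_t)\le\lambda(F)\le\lambda(P)=\lambda(G)\le e^{K-x'}.$$
Choosing $h'$ close to $h$, then $\epsilon$ small, and then $\theta_0$ small proves the claim.

**Part 1.** Suppose that $p/q$ lies between $p_n/q_n$ (included) and $\alpha$. Take $a/b=p_{n-1}/q_{n-1}$, which is on the other side of $\alpha$. Then $bd\le\theta\le1/q_n$, and the claim applies. If $p/q$ lies between $\alpha$ and $p_{n+1}/q_{n+1}$, replace $n$ by $n+1$.

**Part 2.** Write $d_n=|\alpha-p_n/q_n|$, and take $a/b=p_{m-1}/q_{m-1}$. Since $d_{m-1}\ge2d$, we have $d\le|p/q-a/b|\le\frac32d_{m-1}$. Hence $bd\le\theta\le3/(2q_m)$. Now $m\to\infty$ as $d\to0$, and $4\pi/3>4$, so the claim gives the first bound. The second follows from $\gamma q_m^{-\nu}\le d_m<2d$.

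**Part 3.** Put
$$t_n=p_n/q_n-\alpha,\qquad\delta_n=\exp\big(-\sqrt{q_n\log q_{n+1}}\big),\qquad\epsilon_n=\delta_ne^{-2\pi hq_n}.$$
A Brjuno number satisfies $\log q_{n+1}=o(q_n)$. So $\delta_n=e^{-o(q_n)}$, and $\delta_n=o(|t_n|^j)$ for every $j$.

Let $\chi$ be smooth, supported in $(1/2,3/2)$, and equal to $1$ on $[3/4,5/4]$. Define
$$F_t(z)=z+\alpha+t+\sum_{n\ge n_0}\epsilon_n\,\chi(t/t_n)\sin2\pi q_nz.$$
The $t_n$ alternate in sign and $|t_{n+2}|<|t_n|/4$, so the terms have disjoint supports in $t$. On $S_h$, the $j$-th $t$-derivative of the $n$-th term is $O(\delta_n|t_n|^{-j})$. For large $n_0$ this is therefore a $C^\infty$ monotonic family on $S_h$, with $H=\mathrm{id}$.

For $|t-t_n|\le\epsilon_n$,
$$F_t(z)=z+p_n/q_n+(t-t_n)+\epsilon_n\sin2\pi q_nz.$$
This map commutes with translation by $1/q_n$ and moves some real point by exactly $p_n/q_n$. So $\rho(F_t)=p_n/q_n$. Lemma 1 gives $\operatorname{size}(p_n/q_n)\ge2\epsilon_n/\pi$, which together with part 1 proves part 3. ∎

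## 7. Proof of Theorem C

Put $\ell_k=\log(1/\alpha_k)$ and
$$\mathcal B(\alpha_k)=\ell_k+\alpha_k\ell_{k+1}+\alpha_k\alpha_{k+1}\ell_{k+2}+\cdots\in(0,\infty].$$
Yoccoz's definition of $\mathcal H$ is as follows ([Y2]; see also [EFK]). An irrational $\alpha$ belongs to $\mathcal H$ if, for every $m_0\ge0$, the sequence
$$w_{m_0}=0,\qquad w_{k+1}=1+r_{\alpha_k}(w_k)$$
satisfies $w_k\ge\mathcal B(\alpha_k)$ for some $k\ge m_0$.

**(a) implies (c).** By Yoccoz's theorem, Theorem B(2) applies. In its notation, $2d>1/(2q_mq_{m+1})$. Since $\alpha$ is a Brjuno number, $\log(1/d)=o(q_m)$. So $e^{-4hq_m}\le d^\xi$ for every fixed $\xi$ and all small $d$. For the remaining $d$, use (2).

Clearly (c) implies (b). It remains to construct $F$ when $\alpha\notin\mathcal H$, since this disproves (b). We may assume $0<\alpha<1$.

**Step 1: arithmetic.** Choose $m_0$ such that $w_k<\mathcal B(\alpha_k)$ for all $k\ge m_0$. Since $w_k\to\infty$, there is $m\ge m_0$ with $w_m\ge6K+2$. Define
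$$y_m=6K,\quad z_m=6K+1,\qquad y_{k+1}=r_{\alpha_k}(y_k),\quad z_{k+1}=r_{\alpha_k}(z_k).$$
By Lemma 3(a), $y_k\to\infty$ and $z_k-y_k\to\infty$. By induction,
$$z_k+1\le w_k<\mathcal B(\alpha_k).\tag{12}$$

Put $L_k=\ell_0+\dots+\ell_{k-1}$. We claim that
$$\limsup_{k\to\infty}\frac{\ell_k}{\max(y_k,L_k)}=\infty.\tag{13}$$
Suppose instead that this ratio is bounded by $A$, and put $u_k=\max(1,L_k/y_k)$.

- If $\ell_k\le y_k$, then $y_{k+1}-y_k\ge\int_0^{y_k}\min(s,\ell_k)\,ds\ge\ell_k$. So $u_{k+1}\le u_k$.
- If $\ell_k>y_k$ and $k$ is large, then $y_{k+1}=e^{y_k}-1\ge(A+1)y_k$, while $L_{k+1}\le(A+1)u_ky_k$. Again $u_{k+1}\le u_k$.

Hence $u_k$ is bounded, and $\ell_k=O(y_k)$.

By convexity, $z_k/y_k$ is nondecreasing. Whenever $\ell_k>y_k$, convexity also gives
$$z_{k+1}\ge e^{y_k}(z_k-y_k)\ge y_{k+1}(z_k-y_k).$$
So either $\ell_k\le y_k$ for all large $k$, or $z_k/y_k\to\infty$. In both cases $\ell_k\le z_k$ for all large $k$, and then
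$$z_k+1=\ell_k+\alpha_k(z_{k+1}+1).$$
Iterating gives $z_k+1\ge\mathcal B(\alpha_k)$, contrary to (12). This proves (13).

**Step 2: construction of $F$.** Put $x_m=K$ and $x_{k+1}=r_{\alpha_k}(x_k+K)$. By Lemma 3(c), $x_k\le y_k$.

Given $N>m$, start from $F_N=\mathrm{id}+\alpha_N$. For $k=N-1,\dots,m$, apply Proposition 6 to $G_k=F_{k+1}+\lfloor1/\alpha_k\rfloor$. This gives $F_k\in\mathcal U(x_k)$ and a conjugacy $g_k$.

For $n<N$, set $F_{n+1,n}=T$ and $F_{k,n}=g_kF_{k+1,n}g_k^{-1}$, so that $F_{n,n}=F_n$. Conjugation by $g_k$ multiplies rotation numbers by $\alpha_k$. Hence $F_{k,n}$ is the unique element of $\langle F_k,T\rangle$ with rotation number $\alpha_k\cdots\alpha_n$. In particular, $0<F_{k,n}-\mathrm{id}\le1$.

The map $g_k$ sends $[0,G_k(0)]$ onto $[0,1]$. For $s$ in the former interval, (4) gives
$$F_{k,n}(g_k(s))-g_k(s)\ge c\alpha_k^4\big(F_{k+1,n}(s)-s\big).\tag{14}$$
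Using also $F_n(0)\ge ce^{-2x_n}$, we get, for $m\le n<N$,
$$\min(F_{m,n-1}-\mathrm{id})\ge\prod_{k=m}^{n-1}c\alpha_k^4,\qquad F_{m,n}(0)\ge ce^{-2x_n}\prod_{k=m}^{n-1}c\alpha_k^4.$$

Let $N\to\infty$. By (6) and Montel's theorem, a subsequence of the maps $F_m$ converges to a lift with rotation number $\alpha_m$. We again call it $F_m$. Each $F_{m,n}$ is a fixed word in $F_m$ and $T$, so the inequalities persist for all $n\ge m$.

For the remaining levels $k=m-1,\dots,0$, define $G_k$ as before. Choose any analytic diffeomorphism $g_k$ with $g_k(0)=0$ and $g_kG_k=Tg_k$. One exists because the compact analytic one-manifold $\mathbb R/G_k$ is analytically diffeomorphic to a circle. Put $F_k=g_kTg_k^{-1}$. At these finitely many levels, (14) holds with a smaller $c\in(0,1)$.

Let $F=F_0$ and $P_n=F^{q_n}-p_n$. Then $\rho(F)=\alpha$ and $P_n=F_{0,n}^{\pm1}$. With $\gamma_n=c^{n+1}\beta_{n-1}^4$, we have, for $n>m$,
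$$\min|P_{n-1}-\mathrm{id}|\ge\gamma_n,\qquad\max|P_n-\mathrm{id}|\ge\gamma_ne^{-2x_n}.\tag{15}$$

**Step 3: large bubbles.** The first $q_n$ iterates of the interval between $s$ and $P_{n-1}(s)$ have disjoint interiors modulo $1$. So (15) gives $(F^j)'\le e^{D_F}/\gamma_n$ for $0\le j<q_n$. By telescoping,
$$|(F+t)^{q_n}-F^{q_n}|\le|t|\sum_{j<q_n}\max(F^j)'\le|t|\,q_ne^{D_F}/\gamma_n.$$
Put
$$\kappa_n=e^{-D_F}\gamma_n^2e^{-2x_n}/q_n.$$

Suppose that $\rho(P_n)=\beta_n$; the case $\rho(P_n)=-\beta_n$ is symmetric. For $\beta_n\le t\le\kappa_n$, consider the function $(F-t)^{q_n}-p_n-\mathrm{id}$. By (15), it is nonnegative at a maximum point of $P_n-\mathrm{id}$. Since $(F-t)^{q_n}\le F^{q_n}-t$, it is nonpositive at a point where $P_n-\mathrm{id}=\beta_n$. So it has a zero, and $\rho(F-t)=p_n/q_n$. Lemma 1 now gives
$$\operatorname{size}(p_n/q_n)\ge(\kappa_n-\beta_n)/\pi.\tag{16}$$

We have $\beta_{n-1}=e^{-L_n}$, $q_n\le e^{L_n}$ and $n=O(L_n)$. Therefore $\log(1/\kappa_n)=O(y_n+L_n)$. Along a subsequence given by (13), we get $\ell_n\to\infty$ and $\kappa_n=e^{-o(\ell_n)}$, whereas $|\alpha-p_n/q_n|\le\beta_n\le e^{-\ell_n}$. By (16),
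$$\operatorname{size}(p_n/q_n)\ge|\alpha-p_n/q_n|^{o(1)}$$
along this subsequence. So (1) fails for every $\xi>0$. ∎

**Remark.** No rate of decay in terms of $d$ is valid for all irrational numbers. Steps 2 and 3, up to (16), apply to any irrational $\alpha$ with $m=0$. In that case $\kappa_n$ has a positive lower bound depending only on $n$ and $q_n$, because $x_{k+1}\le e^{x_k+K}$. Given a function $\omega(d)$ tending to $0$ as $d\to0$, choose each $q_{n+1}$ sufficiently large in turn. Then (16) gives $\operatorname{size}(p_n/q_n)\ge\omega(|\alpha-p_n/q_n|)$ for all $n\ge1$.
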